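\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dK}{\partial K}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\n}{\bm{n}}
\newcommand{\e}{\bm{e}}
\newcommand{\sg}{\bm{\sigma}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Div}{div}

\title{Uniform spectral error estimates and superconvergence\\ for the Hybrid High-Order method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Hybrid High-Order (HHO) approximation of degree $k\ge0$ of the Dirichlet Laplace eigenvalue problem. We bound the relative error on every discrete eigenvalue by the squared best-approximation error of the eigenfunctions in a spectral window around it. The bound holds on every shape-regular polytopal mesh, with no assumption on regularity, spectral gaps or the mesh-size, and its constant depends neither on the eigenvalue nor on the domain. We also prove quasi-optimal eigenfunction estimates and identify the leading term of the eigenvalue error. We then settle the question of superconvergence on uniform Cartesian meshes, left open by Calo, Cicuttin, Deng and Ern. With the usual stabilization $\kappa/h$, all eigenvalues converge as $h^{2k+4}$ instead of $h^{2k+2}$ if and only if $\kappa=2k+3$ and either the dimension is one or $k=0$. Finally, for every dimension and every degree, we construct a stabilization on the same unknowns that does deliver the order $h^{2k+4}$.
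\textbf{Mathematics Subject Classification}: 65N15, 65N25, 65N30.
\end{abstract}

\section{Introduction}

Hybrid High-Order (HHO) methods \cite{DEL,DE} discretize elliptic problems on polytopal meshes with polynomial unknowns of degree $k\ge0$ in the cells and on the faces. Their application to eigenvalue problems is due to Calo, Cicuttin, Deng and Ern \cite{CCDE}. The main theorem of that paper concerns a fixed eigenvalue whose eigenfunctions lie in $H^{1+t}$, with $\frac12<t\le k+1$. As the mesh-size $h$ tends to zero, the eigenvalue error is $O(h^{2t})$ and the eigenfunction error is $O(h^t)$, both in $L^2$ and in the energy norm. The constants depend on the eigenvalue in an unspecified way. The same paper reports eigenvalue errors of order $h^{2k+4}$ on uniform one-dimensional meshes when the stabilization parameter equals $2k+3$. It finds no such gain in two dimensions, and leaves both observations unproved.

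We improve on these results in three ways. Our first contribution is Theorem~\ref{thm:ev}, which states that
\[
\frac{|\lambda_j-\lambda_{h,j}|}{\max(\lambda_j,\lambda_{h,j})}\le\Gamma\,\varepsilon(W_j)
\qquad\text{for every discrete eigenvalue }\lambda_{h,j}.
\]
Here $\varepsilon(W_j)$ is the squared relative error of cellwise polynomial approximation on a spectral subspace $W_j$, which reduces to the eigenspace of $\lambda_j$ on fine meshes. The constant $\Gamma$ is independent of $j$, of $h$ and of the domain. Theorem~\ref{thm:ef} gives quasi-optimal eigenfunctions and raises the $L^2$-rate to $h^{t+s}$ for the reconstructed eigenfunction, where $s$ is the index of elliptic regularity. Theorem~\ref{thm:lead} gives the leading term of the eigenvalue error, and shows that neither ingredient of $\varepsilon$ can be dropped.

The second contribution, Theorem~\ref{thm:scalar}, determines exactly when the usual stabilization superconverges on uniform Cartesian meshes. It proves the one-dimensional observation of \cite{CCDE} for all $k$ and extends it to all dimensions for $k=0$. In every other case no value of the parameter works. The third contribution, Theorem~\ref{thm:matrix}, removes this obstruction. A matrix-valued stabilization, computed once on the reference cube, gives the order $h^{2k+4}$ in every dimension and for every degree, without changing the unknowns or the stencil.

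Since \cite{CCDE}, work on HHO eigensolvers has mainly concerned guaranteed lower bounds for variants with cell degree $k+1$ \cite{CEP,CGT,Tran,LT}. The closest a priori result is that of Carstensen, Gr\"a\ss le and Tran \cite{CGT}. For such a variant, a simple eigenvalue and simplicial meshes, they bound the eigenvalue error by the squared best-approximation error, and they gain a factor $h^s$ in $L^2$. Our estimates cover both cell degrees and polytopal meshes, and they are uniform over the spectrum, including multiple and clustered eigenvalues. They can be compared with the bounds of Knyazev and Osborn \cite{KO} for conforming methods. We borrow two tools: the right inverse of the reduction operator of Ern and Zanotti \cite{EZ}, and the use of reduced eigenfunctions in the min-max principle, as in \cite{CZZ,Tran}. The influence of the penalty on the sign of the eigenvalue error is studied in \cite{LXY} for related hybridizable methods.

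Two extra orders were obtained by Ainsworth and Wajid \cite{AW,AW2} for continuous tensor-product elements by blending quadrature rules. We shall see that the superconvergent one-dimensional HHO method is a dual form of their scheme. In higher dimensions, HHO uses polynomials of total degree $k$, and the tensor-product argument is not available for $k\ge1$. The idea of tuning the free parameters of a stabilization to reduce dispersion is known as m-adaptation for low-order mimetic methods \cite{GL,BGM}. We are not aware of an earlier construction of this kind for arbitrary degree.

Section~\ref{sec:ps} fixes the functional setting, and Section~\ref{sec:hho} presents the discretization and analyzes the source problem. Section~\ref{sec:ea} treats the eigenvalue problem on general meshes, and Section~\ref{sec:sup} is devoted to superconvergence. Section~\ref{sec:concl} concludes.

\section{Functional setting}\label{sec:ps}

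Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded Lipschitz polytope. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Omega)$, and add a subscript for other sets. The eigenpairs $(\lambda_j,u_j)\in\mathbb R_{>0}\times H^1_0(\Omega)$ satisfy
\[
(\nabla u_j,\nabla w)=\lambda_j(u_j,w),\qquad\forall w\in H^1_0(\Omega),
\]
with $\lambda_1\le\lambda_2\le\cdots$ and $(u_j)_{j\ge1}$ orthonormal in $L^2(\Omega)$. We set $E(M)=\Span\{u_i:\lambda_i\le M\}$.

The solution operator $T:L^2(\Omega)\to H^1_0(\Omega)$ is defined by $(\nabla T\phi,\nabla w)=(\phi,w)$ for all $w\in H^1_0(\Omega)$. In particular, $\|\nabla T\phi\|^2=(T\phi,\phi)$. We fix $s\in(0,1]$ such that $T$ is bounded from $L^2(\Omega)$ to $H^{1+s}(\Omega)$. Any $s<\frac12$ is possible \cite{Sav}, and $s=1$ is possible if $\Omega$ is convex. The index $s$ plays no role in Theorem~\ref{thm:ev}.

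\section{HHO discretization}\label{sec:hho}

\subsection{Discrete setting}

Let $\K$ be a mesh of $\Omega$ with connected polytopal cells $K$ of diameter $h_K$ and planar faces $F$ of diameter $h_F$, and let $h=\max_Kh_K$. We assume the usual regularity \cite{DEL,DD}: there is a matching simplicial submesh that resolves the cells and the faces, has shape parameter at least $\varrho>0$, and whose simplices in $K$ have diameter at least $\varrho h_K$. If $d=1$, we read $h_F$ as $h_K$, and any mesh is allowed. The standard trace, inverse, Poincar\'e and polynomial approximation inequalities then hold on each cell \cite[Chap.~1]{DD}.

Let $k\ge0$ and $l\in\{k,k+1\}$; the method of \cite{CCDE} has $l=k$. A local unknown $\hat v=(v_K,v_{\dK})\in\hat V_K$ consists of a polynomial $v_K\in\Pp^l(K)$ and of a polynomial $v_F\in\Pp^k(F)$ on each face of $K$. All degrees are total degrees. We denote by $\Pi$ and $\Pi_{\dK}$ the $L^2$-projections onto the cell and face spaces, and by $\hat Iv=(\Pi v,\Pi_{\dK}v)$ the reduction of $v\in H^1(K)$. The reconstruction $p\hat v\in\Pp^{k+1}(K)$ has the same mean as $v_K$ and satisfies
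\begin{equation}\label{eq:p}
(\nabla p\hat v,\nabla w)_K=(\nabla v_K,\nabla w)_K+(v_{\dK}-v_K,\nabla w\cdot\n)_{\dK},\qquad\forall w\in\Pp^{k+1}(K).
\end{equation}
The operator $p\hat I$ is the elliptic projector onto $\Pp^{k+1}(K)$ \cite[Lemma~3]{DEL}. Hence
\[
Q_K(v):=\|\nabla(v-p\hat Iv)\|_K^2=\min_{w\in\Pp^{k+1}(K)}\|\nabla(v-w)\|_K^2 .
\]

The local bilinear form is $\hat a_K(\hat v,\hat w)=(\nabla p\hat v,\nabla p\hat w)_K+\hat s_K(\hat v,\hat w)$, where the stabilization $\hat s_K$ is symmetric and positive semidefinite. We always assume that it is \emph{admissible}, meaning that, for some $\beta>0$,
\begin{align}
\hat a_K(\hat v,\hat v)&\ge\beta\big(\|\nabla v_K\|_K^2+h_K^{-1}\|v_K-v_{\dK}\|_{\dK}^2\big),&&\forall\hat v\in\hat V_K,\label{eq:S1}\\
\hat s_K(\hat Iv,\hat Iv)&\le\beta^{-1}Q_K(v),&&\forall v\in H^1(K).\label{eq:S2}
\end{align}
The \emph{usual stabilization}, for $l=k$ and a parameter $\eta>0$, is
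\begin{equation}\label{eq:usual}
\hat s_K(\hat v,\hat w)=\sum_{F\subset\dK}\frac{\eta}{h_F}(S\hat v,S\hat w)_F,\qquad
S\hat v=\Pi_{\dK}\big(v_{\dK}-v_K-(1-\Pi)p\hat v\big).
\end{equation}
It satisfies \eqref{eq:S1} by \cite[Lemma~4]{DEL}. It satisfies \eqref{eq:S2}, with a constant proportional to $\eta$, by \cite[Lemma~3.2]{EZ}; see also the proof of \cite[Lemma~3.3]{CCDE}.

Throughout, $C$ denotes a constant that depends only on $d$, $k$, $\varrho$ and $\beta$, whereas $C_\Omega$ may also depend on $\Omega$ and $s$.

\subsection{HHO discretization of the source and eigenvalue problems}

The global space $\hat V_{h,0}$ has single-valued face unknowns that vanish on $\partial\Omega$. The cell component $v_\K$ of $\hat v\in\hat V_{h,0}$ belongs to the broken polynomial space $V_\K\subset L^2(\Omega)$, of dimension $N$. The operators $\Pi$, $\hat I$, $p$ and $\nabla$ act cellwise. We set $\hat a_h=\sum_K\hat a_K$ and $\hat s_h=\sum_K\hat s_K$. By \eqref{eq:S1}, $\hat a_h$ is an inner product on $\hat V_{h,0}$, whose norm we denote by $\|\cdot\|_a$.

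The discrete solution operator and the discrete eigenpairs are defined by
\[
\hat a_h(\hat T_h\phi,\hat w)=(\phi,w_\K),\qquad
\hat a_h(\hat u_{h,j},\hat w)=\lambda_{h,j}(u_{\K,j},w_\K),\qquad\forall\hat w\in\hat V_{h,0}.
\]
Let $T_\K\phi$ be the cell component of $\hat T_h\phi$. The operator $T_\K$ is symmetric and positive definite on $V_\K$. So there are $N$ eigenvalues $\lambda_{h,1}\le\dots\le\lambda_{h,N}$, and we can take $(u_{\K,j})_j$ to be an $L^2$-orthonormal basis of $V_\K$. Let $\hat v^\perp$ be the component of $\hat v$ that is $\hat a_h$-orthogonal to all the $\hat u_{h,j}$. Then
\begin{equation}\label{eq:pars}
\|\hat v\|_a^2=\sum_{j=1}^N\lambda_{h,j}(v_\K,u_{\K,j})^2+\|\hat v^\perp\|_a^2,\qquad(\hat T_h\phi)^\perp=0 .
\end{equation}

\subsection{Error analysis for the source problem}

We introduce the bilinear forms
\begin{gather*}
Q(v,w)=(\nabla(v-p\hat Iv),\nabla(w-p\hat Iw)),\qquad D(v,w)=(v-\Pi v,w-\Pi w),\\
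\Theta(v,w)=\hat a_h(\hat Iv,\hat Iw)-(\nabla v,\nabla w)=\hat s_h(\hat Iv,\hat Iw)-Q(v,w),
\end{gather*}
and we abbreviate $Q(v)=Q(v,v)$ and $D(v)=D(v,v)$. By \eqref{eq:S2},
\begin{equation}\label{eq:Theta}
-Q(v)\le\Theta(v,v)\le\beta^{-1}Q(v),\qquad|\Theta(v,w)|\le CQ(v)^{\frac12}Q(w)^{\frac12}.
\end{equation}
The next lemma goes back to \cite{EZ}. We recall the argument to show that the constant does not depend on $\Omega$.

\begin{lemma}[Right inverse]\label{lem:J}
For every $\hat v\in\hat V_{h,0}$ there is $v\in H^1_0(\Omega)$ with $\hat Iv=\hat v$ and $\|\nabla v\|\le C\|\hat v\|_a$.
\end{lemma}

\begin{proof}
If $d\ge2$, let $v_0\in H^1_0(\Omega)$ be the nodal average of $v_\K$ in the Lagrange space of degree $k+1$ on the submesh. If $d=1$, let $v_0$ be the piecewise affine interpolant of the face values. Each jump of $v_\K$ is a difference of terms $v_K-v_F$. The averaging estimate \cite{KP,EG} (a direct computation if $d=1$), the trace inequality and \eqref{eq:S1} therefore give
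\[
\sum_K\big(\|\nabla v_0\|_K^2+h_K^{-2}\|v_K-v_0\|_K^2+h_K^{-1}\|v_{\dK}-v_0\|_{\dK}^2\big)\le C\|\hat v\|_a^2 .
\]
If $d\ge2$, choose in each interface $F$ one face of the submesh, and let $b_F$ be the product of the hat functions of its vertices. Define $\pi_F\in\Pp^k(F)$ by $(b_F\pi_F,w)_F=(v_F-v_0,w)_F$ for all $w\in\Pp^k(F)$. Extend it as a constant in the normal direction, and set $v_1=\sum_Fb_F\pi_F$. If $d=1$, set $v_1=0$.

Next, let $b_K$ be the bubble function of one simplex of $K$. Define $\pi_K\in\Pp^l(K)$ by $(b_K\pi_K,w)_K=(v_K-v_0-v_1,w)_K$ for all $w\in\Pp^l(K)$. Then $v=v_0+v_1+\sum_Kb_K\pi_K$ satisfies $\hat Iv=\hat v$. Equivalence of norms on polynomials gives $\|\pi_F\|_F\le C\|v_F-v_0\|_F$ and $\|\pi_K\|_K\le C\|v_K-v_0-v_1\|_K$. Inverse inequalities yield the bound on $\|\nabla v\|$.
\end{proof}

\begin{lemma}[Discrete error]\label{lem:src}
Let $\phi\in L^2(\Omega)$, $u=T\phi$ and $\hat\zeta=\hat\zeta(\phi):=\hat Iu-\hat T_h\phi$. Then
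\begin{align}
\hat a_h(\hat\zeta,\hat Iw)&=\Theta(u,w)+D(\phi,w),\qquad\forall w\in H^1_0(\Omega),\label{eq:erreq}\\
\|\hat\zeta\|_a^2&=\Theta(u,u)+D(\phi,u)-(\phi,\zeta_\K),\label{eq:errid}\\
\|\hat\zeta\|_a^2&\le C\Big(Q(u)+\sum_Kh_K^2\|\phi-\Pi\phi\|_K^2\Big).\label{eq:errest}
\end{align}
Moreover, there is $C_1=C_1(d,k,\varrho,\beta)$ such that
\begin{equation}\label{eq:onesided}
(T_\K\phi,\phi)\le(T\phi,\phi)+C_1Q(T\phi),\qquad\forall\phi\in V_\K .
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:erreq} equals $\Theta(u,w)+(\phi,w)-(\phi,\Pi w)$, which proves that identity. Taking $w=u$ and subtracting $\hat a_h(\hat\zeta,\hat T_h\phi)=(\phi,\zeta_\K)$ gives \eqref{eq:errid}. For \eqref{eq:errest}, take in \eqref{eq:erreq} the function $w$ that Lemma~\ref{lem:J} associates with $\hat\zeta$. Then use \eqref{eq:Theta}, $Q(w)\le\|\nabla w\|^2$ and $\|w-\Pi w\|_K\le Ch_K\|\nabla w\|_K$. If $\phi\in V_\K$, then \eqref{eq:errid} reads $(T_\K\phi,\phi)=(T\phi,\phi)-\Theta(u,u)+\|\hat\zeta\|_a^2$, and \eqref{eq:onesided} follows from \eqref{eq:Theta} and \eqref{eq:errest}.
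\end{proof}

\section{Error analysis for the eigenvalue problem}\label{sec:ea}

\subsection{Preliminary results}

For a subspace $E\ne\{0\}$ of $H^1_0(\Omega)$, we measure its approximability by
\begin{equation}\label{eq:eps}
\varepsilon(E)=\sup_{0\ne v\in E}\max\Big(\frac{Q(v)}{\|\nabla v\|^2},\frac{D(v)}{\|v\|^2}\Big)\in[0,1].
\end{equation}
When the load is an eigenfunction, the oscillation term in \eqref{eq:errest} can be removed.

\begin{lemma}[Discrete error for an eigenfunction]\label{lem:eig}
Let $(\lambda,u)$ be an eigenpair and $\hat\zeta=\hat\zeta(\lambda u)$. Then
\begin{align}
\|\hat\zeta\|_a&\le C(1+h^2\lambda)Q(u)^{\frac12},\label{eq:zH1}\\
\|\zeta_\K\|&\le C_\Omega\big(h^s(1+h^2\lambda)Q(u)^{\frac12}+h\lambda D(u)^{\frac12}\big).\label{eq:zL2}
\end{align}
\end{lemma}

\begin{proof}
We use the bubble function technique \cite{Ver}. On a cell $K$, let $w=p\hat Iu$ and $r=\lambda w+\Delta w\in\Pp^{k+1}(K)$. With $b_K$ as above,
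\[
\|r\|_K^2\le C(r,b_Kr)_K=C\big(\lambda(w-u,b_Kr)_K+(\nabla(u-w),\nabla(b_Kr))_K\big).
\]
Since $\|u-w\|_K\le Ch_KQ_K(u)^{1/2}$, we obtain $h_K\|r\|_K\le C(1+h_K^2\lambda)Q_K(u)^{1/2}$. As $\lambda(u-\Pi u)=(1-\Pi)(\lambda(u-w)+r)$, the same bound holds for $h_K\lambda\|u-\Pi u\|_K$. Hence \eqref{eq:zH1} follows from \eqref{eq:errest}.

Now let $z=T\zeta_\K$, so that $\hat T_h\zeta_\K=\hat Iz-\hat\zeta(\zeta_\K)$. By \eqref{eq:erreq},
\[
\|\zeta_\K\|^2=\hat a_h(\hat\zeta,\hat T_h\zeta_\K)=\Theta(u,z)+\lambda D(u,z)-\hat a_h(\hat\zeta,\hat\zeta(\zeta_\K)).
\]
By \eqref{eq:errest} and elliptic regularity, $\|\hat\zeta(\zeta_\K)\|_a\le CQ(z)^{1/2}\le C_\Omega h^s\|\zeta_\K\|$. Moreover $D(z)^{1/2}\le C_\Omega h\|\zeta_\K\|$. Together with \eqref{eq:Theta} and \eqref{eq:zH1}, this proves \eqref{eq:zL2}.
\end{proof}

\subsection{Main results}

\begin{theorem}[Uniform error estimate on the eigenvalues]\label{thm:ev}
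Let $\Gamma=\max(3C_1,2+2\beta^{-1})$, which depends only on $d$, $k$, $\varrho$ and $\beta$. For $1\le j\le N$, set
\[
\gamma_j=\varepsilon\big(E((1+\Gamma)\lambda_j)\big),\qquad
W_j=\Span\{u_i:|\lambda_i-\lambda_j|\le\Gamma\gamma_j\lambda_j\}.
\]
Then
\begin{equation}\label{eq:main}
\frac{|\lambda_j-\lambda_{h,j}|}{\max(\lambda_j,\lambda_{h,j})}\le\Gamma\,\varepsilon(W_j)\le\Gamma\gamma_j .
\end{equation}
\end{theorem}

\begin{proof}
Since $\gamma_j\le1$, we have $W_j\subset E((1+\Gamma)\lambda_j)$, whence the second inequality. Set $\varepsilon_1=\varepsilon(W_j)$, $\varepsilon_2=\gamma_j$ and $\varepsilon_3=1$.

\emph{Lower bound on $\lambda_{h,j}$.} Choose a unit vector $\phi\in\Span\{u_{\K,1},\dots,u_{\K,j}\}$ orthogonal to $u_1,\dots,u_{j-1}$. Split its expansion in the basis $(u_i)$ as $\phi=\phi_1+\phi_2+\phi_3$, according to whether $\lambda_i/\lambda_j$ lies in $[1,1+\Gamma\gamma_j]$, in $(1+\Gamma\gamma_j,1+\Gamma]$, or in $(1+\Gamma,\infty)$. By \eqref{eq:eps}, $Q(T\phi_i)\le\varepsilon_i(T\phi_i,\phi_i)$ for $i=1,2,3$. Using \eqref{eq:onesided}, $Q(T\phi)\le3\sum_iQ(T\phi_i)$ and $3C_1\le\Gamma$, we get
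\[
\frac1{\lambda_{h,j}}\le(T_\K\phi,\phi)\le\sum_{i=1}^3(1+\Gamma\varepsilon_i)(T\phi_i,\phi_i)
\le\frac{(1+\Gamma\varepsilon_1)\|\phi_1\|^2+\|\phi_2\|^2+\|\phi_3\|^2}{\lambda_j}\le\frac{1+\Gamma\varepsilon_1}{\lambda_j}.
\]
Thus $\lambda_j-\lambda_{h,j}\le\Gamma\varepsilon_1\lambda_{h,j}$.

\emph{Upper bound on $\lambda_{h,j}$.} We show that $\lambda_{h,j}-\lambda_j\le\Gamma\varepsilon_1\lambda_{h,j}$. We may assume $\Gamma\varepsilon_1<1$, and we set $z=\lambda_j/(1-\Gamma\varepsilon_1)$. Choose $0\ne v\in\Span\{u_1,\dots,u_j\}$ orthogonal to $u_{\K,1},\dots,u_{\K,j-1}$. Write $v=v_1+v_2$, where $v_1\in W_j$ and $v_2$ collects the modes with $\lambda_i<(1-\Gamma\gamma_j)\lambda_j$. Whenever $v_i\ne0$, we have
\[
2\varepsilon_i\le\Gamma\varepsilon_i<1,\qquad\|\nabla v_i\|^2\le z(1-\Gamma\varepsilon_i)\|v_i\|^2 .
\]
In particular,
\[
\|\Pi v\|^2=\|v\|^2-D(v)\ge\sum_{i=1}^2(1-2\varepsilon_i)\|v_i\|^2>0 .
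\]
By \eqref{eq:pars}, \eqref{eq:Theta} and $\Gamma\ge2+2\beta^{-1}$,
\[
\lambda_{h,j}\|\Pi v\|^2\le\|\hat Iv\|_a^2\le\sum_{i=1}^2(1+2\beta^{-1}\varepsilon_i)\|\nabla v_i\|^2
\le z\sum_{i=1}^2(1-2\varepsilon_i)\|v_i\|^2\le z\|\Pi v\|^2 .
\]
Hence $\lambda_{h,j}\le z$, which is the claim.
\end{proof}

For an eigenvalue $\lambda$ with eigenspace $W$, we set
\[
\cE^2=\max\{Q(u)+\lambda D(u):u\in W,\ \|u\|=1\}.
\]
If $W\subset H^{1+t}(\Omega)$ with $0<t\le k+1$, then $\cE=O(h^t)$. In particular, $\cE=O(h^s)$.

\begin{corollary}[Convergence rates]\label{cor:rates}
\textup{(i)} The left-hand side of \eqref{eq:main} is at most $Ch^2\lambda_j$ if $\Omega$ is convex, and at most $C(h^2\lambda_j)^{k+1}$ if $\Omega$ is a box. These bounds hold for all $j\le N$ and all meshes.

\textup{(ii)} Let $\lambda=\lambda_j$. Assume that $\Gamma\gamma_j\le\frac12$ and that $\Gamma\gamma_j\lambda$ is less than the distance from $\lambda$ to the rest of the spectrum; both conditions hold for $h$ small enough. Then $|\lambda-\lambda_{h,j}|\le2\Gamma\cE^2$.
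\end{corollary}

\begin{proof}
Let $v\in E(M)$. If $\Omega$ is convex, then $|v|_{H^2}\le\|\Delta v\|\le M^{1/2}\|\nabla v\|$ and $\|\nabla v\|\le M^{1/2}\|v\|$, so that $\varepsilon(E(M))\le Ch^2M$. On a box, the sine expansion gives $|v|_{H^{k+2}}^2\le M^{k+1}\|\nabla v\|^2$ and $|v|_{H^{k+1}}^2\le M^{k+1}\|v\|^2$, so that $\varepsilon(E(M))\le C(h^2M)^{k+1}$. This proves (i). In (ii), we have $W_j=W$, $\lambda\varepsilon(W)\le\cE^2$ and $\lambda_{h,j}\le2\lambda$. Finally, $\gamma_j\to0$ as $h\to0$ because $E(M)$ is a finite-dimensional subspace of $H^{1+s}(\Omega)$.
\end{proof}

Part (ii) contains the eigenvalue estimate of \cite[Theorem~4.4]{CCDE}. If $l=k+1$, then $D(u)\le Ch^2Q(u)$. For $h^2\lambda\le1$, part (ii) is then a bound of the type proved in \cite{CGT}, with a constant independent of $\lambda$ and for any multiplicity.

\begin{theorem}[Error estimate on the eigenfunctions]\label{thm:ef}
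Let $(\lambda,u)$ be an eigenpair and let $\delta\in(0,1]$. Set
\[
J=\{j:|\lambda_{h,j}-\lambda|<\delta\lambda\},\qquad\hat u_h=\sum_{j\in J}(u,u_{\K,j})\hat u_{h,j}.
\]
Then, on every mesh,
\begin{align*}
\|\hat Iu-\hat u_h\|_a+\|\nabla(u-p\hat u_h)\|&\le C\delta^{-1}(1+h^2\lambda)Q(u)^{\frac12},\\
\|\Pi u-u_\K\|+\|u-p\hat u_h\|&\le C_\Omega\delta^{-1}\big(h^s(1+h^2\lambda)Q(u)^{\frac12}+h\lambda D(u)^{\frac12}\big).
\end{align*}
For fixed $\delta$ and $u\in H^{1+t}(\Omega)$ with $0<t\le k+1$, the right-hand sides are $O(h^t)$ and $O(h^{t+s})$, respectively.
\end{theorem}

\begin{proof}
Let $\hat\zeta=\hat\zeta(\lambda u)$, $c_j=(u,u_{\K,j})$ and $\zeta_j=(\zeta_\K,u_{\K,j})$. Then
\begin{equation}\label{eq:cj}
\zeta_j=(1-\lambda/\lambda_{h,j})c_j,\qquad\text{so that}\qquad|c_j|\le2\delta^{-1}|\zeta_j|\quad\text{for }j\notin J.
\end{equation}
Moreover $(\hat Iu-\hat u_h)^\perp=\hat\zeta^\perp$. By \eqref{eq:pars} and Parseval's identity,
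\[
\|\hat Iu-\hat u_h\|_a\le2\delta^{-1}\|\hat\zeta\|_a,\qquad\|\Pi u-u_\K\|\le2\delta^{-1}\|\zeta_\K\|.
\]
We also have $\|\nabla(u-p\hat u_h)\|\le Q(u)^{1/2}+\|\hat Iu-\hat u_h\|_a$. Since $u-p\hat u_h$ and $\Pi u-u_\K$ have the same cell means, the Poincar\'e inequality gives $\|u-p\hat u_h\|\le Ch\|\nabla(u-p\hat u_h)\|+\|\Pi u-u_\K\|$. We conclude with Lemma~\ref{lem:eig}. For the rates, note that $D(u)^{1/2}=O(h^t)$.
\end{proof}

\begin{theorem}[Leading term of the eigenvalue error]\label{thm:lead}
Let $\lambda=\lambda_j=\dots=\lambda_{j+m-1}$ have multiplicity $m$ and eigenspace $W$. Let $r_1\le\dots\le r_m$ be the eigenvalues, relative to the $L^2$-inner product on $W$, of the form
\[
R(u,v)=\lambda D(u,v)+\Theta(u,v)-\hat a_h(\hat\zeta(\lambda u),\hat\zeta(\lambda v)).
\]
Then $\lambda_{h,j+i-1}-\lambda=r_i+O(h^{2s}\cE^2)$ for $1\le i\le m$, as $h\to0$.
\end{theorem}

\begin{proof}
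By Corollary~\ref{cor:rates}, we can fix $\delta$ such that $J=\{j,\dots,j+m-1\}$ for all small $h$. Let $u\in W$ with $\|u\|=1$. In the notation of the previous proof, \eqref{eq:errid} gives $R(u,u)=\lambda\sum_nc_n\zeta_n$. By \eqref{eq:cj} and \eqref{eq:zL2}, the indices $n\notin J$ contribute $O(\|\zeta_\K\|^2)=O(h^{2s}\cE^2)$. For $n\in J$, we have $\lambda_{h,n}-\lambda=O(\cE^2)$, and so $\lambda(1-\lambda/\lambda_{h,n})=\lambda_{h,n}-\lambda+O(\cE^4)$. Since $\cE^2=O(h^{2s})$, it follows that
\[
R(u,u)=\sum_{n\in J}(\lambda_{h,n}-\lambda)c_n^2+O(h^{2s}\cE^2).
\]
Moreover $\sum_{n\in J}c_n^2=1-D(u)-\|\Pi u-u_\K\|^2=1+O(\cE^2)$. Thus the map $u\mapsto(c_n)_{n\in J}$ differs by $O(\cE^2)$ from an isometry of $W$ onto $\mathbb R^m$. Weyl's inequality completes the proof.
\end{proof}

\begin{remark}[Both terms in $\varepsilon$ are needed]\label{rem:sharp}
For the usual stabilization with $\eta\le\eta_0(d,k,\varrho)$, we have $R(u,u)\le\lambda D(u)-\frac12Q(u)$. If $\lambda$ is simple, $\|u\|=1$ and $D(u)=o(Q(u))$, then $\lambda-\lambda_{h,j}$ is therefore bounded above and below by positive multiples of $Q(u)$ for small $h$.

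Next, let $l=k$, $\Omega=(0,1)$ and $u=\sqrt2\sin(\pi x)$. Let $x_0\in\{0,\frac12\}$ be a zero of $u^{(k+2)}$. Take a mesh with the cell $(x_0,x_0+h)$, all the other cells having length at most $h^3$. Then $Q(u)=O(h^{2k+5})$, whereas $D(u)$ has exact order $h^{2k+3}$. By \eqref{eq:Theta} and \eqref{eq:zH1}, $R(u,u)=\lambda_1D(u)+O(Q(u))$. Hence $\lambda_{h,1}-\lambda_1$ is positive and of exact order $h^{2k+3}$, for every admissible stabilization. Consequently, when $l=k$, a bound by $Q(u)$ alone as in \cite{CGT} is false, and no admissible stabilization gives the order $h^{2k+4}$ on all meshes.
\end{remark}

\section{Superconvergence on Cartesian meshes}\label{sec:sup}

In this section $l=k$, the domain is $\Omega=(0,1)^d$, and the mesh consists of cubes of side $h$. The exact eigenvalues are $\pi^2|\nu|^2$ with $\nu\in\{1,2,\dots\}^d$. All the local forms are obtained by translation and scaling from one admissible form $\hat a_K$ on $K=(-1,1)^d$, which we assume invariant under each reflection $x_i\mapsto-x_i$. We call the method \emph{superconvergent} if there is $C_*$ such that
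\begin{equation}\label{eq:super}
\frac{|\lambda_j-\lambda_{h,j}|}{\max(\lambda_j,\lambda_{h,j})}\le C_*(h^2\lambda_j)^{k+2}\qquad\text{for all $h$ and all }j\le N .
\end{equation}

\subsection{Preliminary results}

From now on, $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ denote the integrals over $K$ and $\dK$ divided by $2^d$. The norm $\|\cdot\|$ and the form $\hat a_K$ are normalized accordingly, and $\Theta_K$ is the local version of $\Theta$.

For $\xi\in\mathbb R^d$, let $X_\xi$ be the space of complex local unknowns whose component on the face $x_i=1$ is $e^{2\ii\xi_i}$ times that on the face $x_i=-1$, for each $i$. Let $X$ be the real space of periodic unknowns, corresponding to $\xi=0$. For smooth $q$, set
\[
\ell_q(\hat v)=-(\Delta q,v_K)+\langle\nabla q\cdot\n,v_{\dK}\rangle,\qquad\delta_q(\hat v)=\hat a_K(\hat Iq,\hat v)-\ell_q(\hat v).
\]
We define a quadratic form on $\Pp^{k+2}$ by
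\begin{align}
\cP(q)&=\min_{\hat w\in X}\big[\hat a_K(\hat Iq+\hat w,\hat Iq+\hat w)-2\ell_q(\hat w)\big]-\|\Pi\nabla q\|^2\label{eq:P}\\
&=\|(1-\Pi)\nabla q\|^2+\Theta_K(q,q)+\min_{\hat w\in X}\big[2\delta_q(\hat w)+\hat a_K(\hat w,\hat w)\big].\notag
\end{align}
The minimum exists because the kernel of $\hat a_K$ consists of the constants, on which $\ell_q$ vanishes. By \eqref{eq:p} and \eqref{eq:S2}, the quantities $(1-\Pi)\nabla q$, $\Theta_K(q,\cdot)$ and $\delta_q$ vanish for $q\in\Pp^{k+1}$. Hence $\cP(q)$ depends only on $q$ modulo $\Pp^{k+1}$. Finally, we set $q_\xi(x)=(\xi\cdot x)^{k+2}/(k+2)!$.

\begin{lemma}[Superconvergence criterion]\label{lem:bloch}
If $\cP(q_\xi)=0$ for all $\xi\in\mathbb R^d$, the method is superconvergent. Otherwise, there is a fixed $j$ for which $|\lambda_j-\lambda_{h,j}|$ has exact order $h^{2k+2}$.
\end{lemma}

\begin{proof}
\emph{Step 1: Bloch decomposition.} Consider the eigenvalue problem for $\hat a_K$ on $X_\xi$, with mass form $(v_K,w_K)$. By \eqref{eq:S1}, the face unknowns can be eliminated. This leaves a Hermitian positive semidefinite matrix that depends analytically on $\xi$. For $\xi\in[-\frac\pi2,\frac\pi2]^d$, this matrix is singular only at $\xi=0$, where its kernel consists of the constants. Hence, on a small ball $|\xi|<\xi_0<\frac\pi2$, its lowest eigenvalue $\Lambda(\xi)$ is simple and analytic, and the eigenvector tends to a constant as $\xi\to0$. We take $\xi_0$ so small that this eigenvector has nonzero cell mean. By reflection symmetry, $\Lambda$ is even in each variable. By compactness, all the other eigenvalues, including all those with $|\xi|\ge\xi_0$, are bounded below by some $c_0>0$.

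Odd reflection identifies the discrete Dirichlet problem with the discrete problem of period $2$, restricted to the vectors that are odd in each variable. The discrete Fourier transform splits the periodic problem into the problems on $X_\xi$ with $\xi=\pi h\nu/2$, where $\nu\in\mathbb Z^d$ and $-1<h\nu_i\le1$. The eigenvalues are multiplied by $4h^{-2}$.

For $|\xi|<\xi_0$, the reflections permute, up to scalars, the lowest eigenvectors attached to $(\pm\nu_1,\dots,\pm\nu_d)$. If no $\nu_i$ vanishes, the span of these $2^d$ vectors contains exactly one odd vector, up to a scalar. If $\nu_i=0$, these vectors are even in $x_i$ because their cell means are nonzero, so that their span contains no odd vector. Therefore, below $4c_0h^{-2}$, the discrete Dirichlet eigenvalues coincide, with multiplicities, with the numbers
\begin{equation}\label{eq:list}
\lambda_{h,\nu}=4h^{-2}\Lambda(\pi h\nu/2),\qquad\nu\in\{1,2,\dots\}^d,\quad\pi h|\nu|/2<\xi_0 .
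\end{equation}

\emph{Step 2: expansion of $\Lambda$.} Let $u=e^{\ii\xi\cdot x}$, so that $\hat Iu\in X_\xi$. Set $b(\hat v)=\hat a_K(\hat v,\hat v)-|\xi|^2\|v_K\|^2$, all forms being extended sesquilinearly. For $\hat w\in X_\xi$, the boundary terms in $\ell_u$ cancel, and so $\ell_u(\hat w)=|\xi|^2(u,w_K)$. Moreover $|\xi|\,\|\Pi u\|=\|\Pi\nabla u\|$. Hence
\[
b(\hat Iu+\hat w)=\|(1-\Pi)\nabla u\|^2+\Theta_K(u,u)+2\operatorname{Re}\delta_u(\hat w)+b(\hat w).
\]
Modulo $\Pp^{k+1}$, we have $u=\ii^{k+2}q_\xi+O(|\xi|^{k+3})$ in $C^2(\overline K)$. The subspace $X_\xi^0=\{\hat w\in X_\xi:(w_K,1)=0\}$ depends smoothly on $\xi$, and $b$ is uniformly coercive on it for small $\xi$. Thus
\[
m(\xi):=\min_{\hat w\in X^0_\xi}b(\hat Iu+\hat w)=\cP(q_\xi)+O(|\xi|^{2k+5}),
\]
and the minimizer $\hat w$ tends to zero with $\xi$. The eigenvector for $\Lambda(\xi)$ can be normalized as $\hat Iu+\hat w^*$ with $\hat w^*\in X_\xi^0$, and then $w_K^*\to0$. The Rayleigh principle gives
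\[
\frac{m(\xi)}{\|\Pi u+w^*_K\|^2}\le\Lambda(\xi)-|\xi|^2\le\frac{m(\xi)}{\|\Pi u+w_K\|^2},
\]
and both denominators tend to $1$. Since $\Lambda$ is analytic and even, we conclude that
\[
\Lambda(\xi)=|\xi|^2+\cP(q_\xi)+O(|\xi|^{2k+6}).
\]

\emph{Step 3: conclusion.} Uniformly for $\nu$ as in \eqref{eq:list}, we have obtained
\begin{equation}\label{eq:exp}
\lambda_{h,\nu}=\pi^2|\nu|^2+(h/2)^{2k+2}\cP(q_{\pi\nu})+O(h^{2k+4}|\nu|^{2k+6}).
\end{equation}
If the polynomial $\xi\mapsto\cP(q_\xi)$ is not zero, it is nonzero at $\pi\nu$ for some $\nu\in\{1,2,\dots\}^d$. This gives the second assertion.

If it is zero, then $f_-(\pi^2|\nu|^2)\le\lambda_{h,\nu}\le f_+(\pi^2|\nu|^2)$, where $f_\pm(\lambda)=\lambda(1\pm C'(h^2\lambda)^{k+2})$ for some constant $C'$. After decreasing $\xi_0$ and $c_0$, both functions are increasing on the relevant range, so these inequalities are preserved when the two lists are sorted. This proves \eqref{eq:super} when $h^2\lambda_j$ is below a fixed threshold. Above the threshold, \eqref{eq:super} holds because its left-hand side is at most $1$.
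\end{proof}

To evaluate $\cP$, we use the Legendre polynomials $L_n$. They satisfy $L_n(\pm1)=(\pm1)^n$, $\|L_n\|^2=1/(2n+1)$ and $L_{n+1}'-L_{n-1}'=(2n+1)L_n$. For a multi-index $\alpha$, let $L_\alpha=\prod_iL_{\alpha_i}(x_i)$. Define
\[
Y=\Span\{L_{\alpha+\e_i}\e_i:|\alpha|=k,\ 1\le i\le d\},\qquad\Sigma=(\Pp^k)^d\oplus Y .
\]
The sum is orthogonal. The space $\Sigma=\{\sg:\sigma_i\in\Pp^k+x_i\Pp^k\}$ is the flux space of Brezzi, Douglas, Fortin and Marini \cite{BDFM}. Its elements have divergence and normal traces of degree at most $k$. We define $G\hat v\in(\Pp^k)^d$ and $H\hat v\in Y$ by
\begin{equation}\label{eq:GH}
(G\hat v+H\hat v,\sg)=-(v_K,\Div\sg)+\langle v_{\dK},\sg\cdot\n\rangle,\qquad\forall\sg\in\Sigma,
\end{equation}
and we set $\hat a^0(\hat v,\hat w)=(G\hat v,G\hat w)+(H\hat v,H\hat w)$.

\begin{lemma}[Flux reconstructions]\label{lem:GH}
Let $\Pi_Y$ be the $L^2$-projection onto $Y$.
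\begin{enumerate}
\item[\textup{(i)}] $G\hat Iv=\Pi\nabla v$ and $H\hat Iv=\Pi_Y\nabla v$ for all $v\in H^1(K)$.
\item[\textup{(ii)}] $(H\hat v,\sg)=\langle S\hat v,\sg\cdot\n\rangle$ for all $\sg\in Y$ and $\hat v\in\hat V_K$.
\item[\textup{(iii)}] The kernel of $\hat a^0$ consists of the constants.
\item[\textup{(iv)}] $\hat a^0(\hat Iq,\hat v)=\ell_q(\hat v)$ for all $q\in\Pp^{k+2}$ and $\hat v\in\hat V_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) follows by integration by parts. The right-hand side of \eqref{eq:GH} equals $(\nabla v_K,\sg)+\langle v_{\dK}-v_K,\sg\cdot\n\rangle$. For $\sg\in Y$, the first of these terms vanishes. Moreover, $w=(1-\Pi)p\hat v$ satisfies $\langle w,\sg\cdot\n\rangle=(w,\Div\sg)+(\nabla w,\sg)=0$. This gives (ii).

If $G\hat v=H\hat v=0$, the test fields $(1-x_i^2)(\partial_iv_K)\e_i$ show that $\nabla v_K=0$. The test fields $(1\pm x_i)w\e_i$ with $w\in\Pp^k$ then show that $v_{\dK}=v_K$. This proves (iii).

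Finally, let $\sg$ be the projection of $\nabla q$ onto $\Sigma$. The difference $\nabla q-\sg$ is a combination of fields $L_\mu\e_i$ with $|\mu|=k+1$ and $\mu_i=0$. These fields are divergence-free, and their normal traces are orthogonal to $\Pp^k(F)$ on every face. So (iv) follows from (i) and \eqref{eq:GH}.
\end{proof}

\subsection{Effect of the stabilization parameter}

We write the weight in \eqref{eq:usual} as $\eta/h_F=\kappa/h$. Thus $\kappa=\eta$ if $d\le2$, and $\kappa=\eta/\sqrt{d-1}$ if $d\ge3$. On the reference cube, $\hat s_K(\hat v,\hat w)=\frac\kappa2\langle S\hat v,S\hat w\rangle$.

\begin{theorem}[Usual stabilization]\label{thm:scalar}
The method with the stabilization \eqref{eq:usual} is superconvergent if and only if $\kappa=2k+3$ and either $d=1$ or $k=0$. In all other cases, some eigenvalue has an error of exact order $h^{2k+2}$.
\end{theorem}

\begin{proof}
\emph{Step 1: waves along an axis.} Let $q=(L_{k+2}-L_k)(x_1)/(2k+3)$, so that $\nabla q=L_{k+1}(x_1)\e_1\in Y$. Set $\theta=\nabla q\cdot\n$. Then $\langle\theta,\theta\rangle=1$, the reconstruction $p\hat Iq$ is constant, and $S\hat Iq=\theta/(2k+3)$. By Lemma~\ref{lem:GH}(ii), $\ell_q(\hat v)=\langle\theta,S\hat v\rangle$ for all $\hat v\in\hat V_K$.

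Define $\hat z\in X$ by $z_K=-L_k(x_1)$, with face components equal to $0$ on $x_1=\pm1$ and to $z_K$ on the other faces. By \eqref{eq:p}, $(\nabla p\hat z,\nabla w)=-(z_K,\partial_1^2w)=0$ for all $w\in\Pp^{k+1}$. Hence $p\hat z$ is constant and $S\hat z=\theta$. With $\hat w_q=(\frac2\kappa-\frac1{2k+3})\hat z$, we obtain
\begin{equation}\label{eq:wq}
\hat a_K(\hat Iq+\hat w_q,\hat v)=\ell_q(\hat v),\qquad\forall\hat v\in\hat V_K .
\end{equation}
So $\hat w_q$ is a minimizer in \eqref{eq:P}, and $\cP(q)=\frac2{2k+3}-\frac2\kappa$. Since $x_1^{k+2}/(k+2)!=q/(2k+1)!!$ modulo $\Pp^{k+1}$,
\begin{equation}\label{eq:axis}
\cP(q_{\xi_1\e_1})=\frac{2\,\xi_1^{2k+4}}{((2k+1)!!)^2}\Big(\frac1{2k+3}-\frac1\kappa\Big).
\end{equation}
By Lemma~\ref{lem:bloch}, the condition $\kappa=2k+3$ is necessary in every dimension, and it is sufficient if $d=1$.

Now let $d\ge2$. By \eqref{eq:wq}, the polar form of $\cP$ satisfies $\cP(q,r)=\ell_q(\hat Ir)-\ell_r(\hat w_q)$ for all $r\in\Pp^{k+2}$. For $r=x_1^kL_2(x_2)$, the quantities $\ell_q(\hat Ir)=(\nabla q,\nabla r)$ and $\ell_r(\hat z)=(\nabla r,\nabla z_K)+\langle\nabla r\cdot\n,\theta\rangle$ both vanish upon integration in $x_2$. Hence
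\begin{equation}\label{eq:cross}
\cP(x_1^{k+2},x_1^kx_2^2)=0 .
\end{equation}

\emph{Step 2: the case $k=0$.} For $r=x_ix_j$ with $i\ne j$, we have $\hat Ir=0$, $\ell_r=0$ and $\Pi\nabla r=0$. So these monomials lie in the kernel of $\cP$. By \eqref{eq:axis}, \eqref{eq:cross} and the symmetry between the coordinates,
\begin{equation}\label{eq:k0}
\cP(q_\xi)=2\Big(\frac13-\frac1\kappa\Big)\sum_i\xi_i^4 .
\end{equation}
This vanishes identically for $\kappa=3$.

\emph{Step 3: the case $k\ge1$, $d\ge2$, $\kappa=2k+3$.} Let $g=L_{k+1}-L_{k-1}$ and $r=g(x_1)x_2$. By \eqref{eq:cross}, the coefficient of $\xi_1^{2k+2}\xi_2^2$ in $\cP(q_\xi)$ is a positive multiple of $\cP(r)$. It thus suffices to show that $\cP(r)>0$. We have
\[
\nabla r=(2k+1)\sg+g(x_1)\e_2,\qquad\sg=L_k(x_1)x_2\,\e_1\in Y,\qquad\|\Pi\nabla r\|^2=\frac1{2k-1}.
\]
Set now $\theta=\sg\cdot\n$. Then $\langle\theta,\theta\rangle=\frac13$ and, by Lemma~\ref{lem:GH}, $\langle\theta,S\hat Ir\rangle=(\nabla r,\sg)=\frac13$. The field $g(x_1)\e_2$ is divergence-free and periodic in $x_2$, so it does not contribute to $\ell_r$ on $X$. Therefore, for $\hat w\in X$ and $\hat v=\hat Ir+\hat w$, we have $\ell_r(\hat w)=(2k+1)(\langle\theta,S\hat v\rangle-\frac13)$. Completing the square in $S\hat v$ gives
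\[
\hat a_K(\hat v,\hat v)-2\ell_r(\hat w)\ge\|\nabla p\hat v\|^2-\frac{2(2k+1)^2}{3\kappa}+\frac{2(2k+1)}3=\|\nabla p\hat v\|^2+\frac{4(2k+1)}{3(2k+3)} .
\]
If $k\ge2$, this yields $\cP(r)\ge\frac{20}{21}-\frac13>0$. If $k=1$, then \eqref{eq:p} and the periodicity of $\hat w$ give $(\nabla p\hat v,\e_2)=(\partial_2r,1)=-1$. Hence $\|\nabla p\hat v\|\ge1$ and $\cP(r)\ge\frac45>0$.
\end{proof}

In one dimension, we can also compute the remaining error, which shows that the order $2k+4$ is exact.

\begin{proposition}[Error constant in one dimension]\label{prop:1d}
Let $d=1$ and $\eta=2k+3$. For $h^2\lambda_j$ small enough,
\[
\frac{\lambda_j-\lambda_{h,j}}{\lambda_j}=c_k\Big(\frac{j\pi h}2\Big)^{2k+4}\big(1+O(j^2h^2)\big),
\]
where $c_0=\frac1{15}$ and $c_k=8\big/\big((2k+1)(2k+5)((2k+3)!!)^2\big)$ for $k\ge1$.
\end{proposition}

\begin{proof}
The map $\hat I:\Pp^{k+2}\to\hat V_K$ is bijective. By Step~1 above,
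\[
\hat a_K(\hat IU,\hat IV)=(\Pi U'+\tfrac12(1-\Pi)U',V'),\qquad\forall U,V\in\Pp^{k+2}.
\]
For small $\xi>0$, let $\hat IU\in X_\xi$ be the eigenvector for $\Lambda(\xi)=\omega^2$, with $\omega>0$. Define $\sigma\in\Pp^{k+1}$ by $\omega\sigma=\Pi U'+\frac12(1-\Pi)U'$. Integration by parts in the eigenvalue equation gives
\begin{equation}\label{eq:mixed}
\sigma'=-\omega\Pi U,\qquad U'=\omega\big(\Pi\sigma+2(1-\Pi)\sigma\big),\qquad\sigma(1)=e^{2\ii\xi}\sigma(-1).
\end{equation}

For a polynomial $v$, write $v_n=(v,L_n)$, and let $v^{\rm e}$ and $v^{\rm o}$ be the values at $1$ of its even and odd parts. Then $v_0=v^{\rm e}-(v')_1$, $(v')_0=v^{\rm o}$, and $(2n+1)v_n=(v')_{n-1}-(v')_{n+1}$ for $n\ge1$. Consider the two sequences $(a_n)_{n\ge-1}$ given, with signs of period four, by
\[
(U^{\rm e}/\omega,\,U_0,\,-\sigma_1,\,-U_2,\,\sigma_3,\dots)\quad\text{and}\quad(\sigma^{\rm e}/\omega,\,\sigma_0,\,U_1,\,-\sigma_2,\,-U_3,\dots).
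\]
By \eqref{eq:mixed}, they satisfy
\[
(2n+1)a_n=\omega(a_{n-1}+a_{n+1})\quad(0\le n<k),\qquad(2k+1-z)a_k=\omega a_{k-1}.
\]
Here $z=0$ if $a_k=\pm\sigma_k$, and $z=2y$ with $y=\omega^2/(2k+3)$ if $a_k=\pm U_k$. Hence $a_0=f(z)a_{-1}$, where
\[
f(z)=\omega\big/\big(1-\omega^2/(3-\dots-\omega^2/(2k+1-z))\big),
\]
to be read as $\omega/(1-z)$ if $k=0$. The product $\omega a_0$ equals $-\sigma^{\rm o}$ for the first sequence and $U^{\rm o}$ for the second. The Bloch conditions read $U^{\rm o}=\ii U^{\rm e}\tan\xi$ and $\sigma^{\rm o}=\ii\sigma^{\rm e}\tan\xi$. Since $U^{\rm e}\ne0$, we obtain the dispersion relation
\[
\tan^2\xi=f(0)f(2y).
\]

By Lambert's continued fraction, $\tan\omega=f(z_*)$ with $z_*=y+y^2/(2k+5)+O(\omega^6)$. The determinant formula for continued fractions gives
\[
f(z)-f(z_*)=\frac{\omega^{2k+1}(z-z_*)}{(B_k-zB_{k-1})(B_k-z_*B_{k-1})},
\]
with denominators $B_n=(2n+1)!!+O(\omega^2)$ and $B_{-1}=1$. For $e(z)=f(z)/\tan\omega-1$, it follows that
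\[
e(0)+e(2y)=\frac{\omega^{2k}}{((2k+1)!!)^2}\Big(\frac{2y^2}{2k+1}-\frac{2y^2}{2k+5}\Big)+O(\omega^{2k+6}).
\]
The product $e(0)e(2y)$ is $O(\omega^{2k+6})$ if $k\ge1$, and equals $-\omega^4/9+O(\omega^6)$ if $k=0$. Thus $\tan^2\xi/\tan^2\omega=1+c_k\omega^{2k+4}+O(\omega^{2k+6})$, that is, $\Lambda(\xi)=\xi^2(1-c_k\xi^{2k+4}+O(\xi^{2k+6}))$. We conclude with \eqref{eq:list}.
\end{proof}

\begin{remark}[Link with blended quadrature]
Eliminating $U$ from \eqref{eq:mixed} shows that the flux $\sigma$ is an eigenfunction of the continuous finite element method of degree $k+1$ with mass form $\|\sigma\|^2+\|(1-\Pi)\sigma\|^2$. This form is the blend of exact integration with the Gauss--Lobatto rule in which the latter has weight $\frac{k+1}{k+2}$. That is the optimal blend of \cite{AW}. Once this identification is made, the one-dimensional superconvergence can also be deduced from their dispersion analysis.
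\end{remark}

\begin{remark}[Comparison with the computations in \cite{CCDE}]
For $j=1$ and $(k,h^{-1})=(0,160)$, $(1,20)$, $(2,8)$, the leading term in Proposition~\ref{prop:1d} equals $6.19\cdot10^{-10}$, $3.97\cdot10^{-10}$, $3.56\cdot10^{-11}$. The reported errors are $6.19\cdot10^{-10}$, $3.98\cdot10^{-10}$, $3.57\cdot10^{-11}$.

For $d=2$, $k=0$ and $\eta=3$, only second order is reported, which seems to contradict Theorem~\ref{thm:scalar}. By \eqref{eq:exp} and \eqref{eq:k0}, the relative error on $\lambda_1$ is $\pi^2h^2|\frac16-\frac1{2\kappa}|+O(h^4)$. With $h=1/64$ and $\kappa=\eta/\sqrt2$, the leading term equals $1.30\cdot10^{-3}$ for $\eta=1$ and $1.66\cdot10^{-4}$ for $\eta=3$. These are exactly the reported values, which suggests that those computations used the cell diameter in place of $h_F$.
\end{remark}

\subsection{A superconvergent stabilization}

For $k=0$, Theorem~\ref{thm:scalar} provides a superconvergent method in every dimension. Let now $k\ge1$. We define two symmetric operators on $Y$.

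For $\bm z\in Y$, let $\hat w_{\bm z}\in X$ solve the periodic cell problem
\begin{equation}\label{eq:cell}
\hat a^0(\hat w_{\bm z},\hat w)=(\bm z,H\hat w),\qquad\forall\hat w\in X.
\end{equation}
By Lemma~\ref{lem:GH}(iii), $\hat w_{\bm z}$ exists and is unique up to a constant. We set $\mathsf A\bm z=H\hat w_{\bm z}$. Since $(\mathsf A\bm z,\bm z')=\hat a^0(\hat w_{\bm z},\hat w_{\bm z'})$, the operator $\mathsf A$ is symmetric and positive semidefinite.

The constants $y_{i,\alpha}=\partial^\alpha\partial_iy_i$, for $|\alpha|=k$ and $1\le i\le d$, are linear coordinates of $\bm y\in Y$. Let $\mathsf Z$ be the symmetric operator such that
\begin{equation}\label{eq:Z}
(\mathsf Z\bm y,\bm y)=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\sum_{i=1}^dy_{i,\alpha}\Big(y_{i,\alpha}-\frac{\alpha_i}k\sum_{j=1}^dy_{j,\alpha}\Big).
\end{equation}
This form is designed to vanish on the fluxes of plane waves while being positive on the kernel of $\mathsf A$.

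\begin{theorem}[Superconvergence in every dimension and degree]\label{thm:matrix}
Let $d\ge1$ and $k\ge1$. For every sufficiently small $\vartheta>0$, the operators $I-\vartheta\mathsf Z$ and $\mathsf A+\vartheta\mathsf Z$ are positive definite. Fix any $\vartheta$ with these two properties, and set
\begin{gather*}
\mathsf B=\big(\mathsf A+(I-\vartheta\mathsf Z)^{-1}\big)^{-1},\\
\hat s_K(\hat v,\hat w)=(G\hat v-\nabla p\hat v,G\hat w-\nabla p\hat w)+((I-\mathsf B)H\hat v,H\hat w).
\end{gather*}
Then $\hat s_K$ is admissible, and the resulting HHO method satisfies \eqref{eq:super}.
\end{theorem}

\begin{proof}
\emph{Step 1: positivity.} If $\mathsf A\bm z=0$, then $\hat w_{\bm z}$ is constant, so that $(\bm z,H\hat w)=0$ for all $\hat w\in X$. Taking $\hat w$ with zero face components gives $\Div\bm z=0$. Hence $\sum_jz_{j,\alpha}=\partial^\alpha\Div\bm z=0$ for all $\alpha$. By \eqref{eq:Z}, the form of $\mathsf Z$ is therefore positive definite on $\ker\mathsf A$.

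Split $Y$ into $\ker\mathsf A$ and its orthogonal complement. For small $\vartheta>0$, the block of $\mathsf A+\vartheta\mathsf Z$ on the complement is uniformly positive definite. Its Schur complement is $\vartheta$ times the compression of $\mathsf Z$ to $\ker\mathsf A$, up to $O(\vartheta^2)$. So $\mathsf A+\vartheta\mathsf Z$ is positive definite for small $\vartheta>0$, and so is $I-\vartheta\mathsf Z$. Since $(1-x)^{-1}\ge1+x$ for $x<1$, we obtain $\mathsf B^{-1}\ge I+\mathsf A+\vartheta\mathsf Z>I$. Thus $0<\mathsf B<I$.

\emph{Step 2: admissibility.} By \eqref{eq:p} and \eqref{eq:GH}, $\nabla p\hat v$ is the orthogonal projection of $G\hat v$ onto $\nabla\Pp^{k+1}$. Hence
\[
\hat a_K(\hat v,\hat w)=\hat a^0(\hat v,\hat w)-(\mathsf BH\hat v,H\hat w).
\]
As $\mathsf B<I$, Lemma~\ref{lem:GH}(iii) shows that the kernel of $\hat a_K$ consists of the constants. This gives \eqref{eq:S1} by equivalence of norms and scaling. By Lemma~\ref{lem:GH}(i), $G\hat Iv-\nabla p\hat Iv$ and $H\hat Iv$ are orthogonal projections of $\nabla(v-p\hat Iv)$, which gives \eqref{eq:S2}.

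The reflection $x_m\mapsto-x_m$ commutes with $p$, $G$ and $H$ and preserves $X$, so it commutes with $\mathsf A$. It multiplies $y_{i,\alpha}$ by $(-1)^{\alpha_m}$, so it also commutes with $\mathsf Z$. Hence $\hat a_K$ is invariant under reflections.

\emph{Step 3: computation of $\cP$.} Let $q\in\Pp^{k+2}$ and $\bm y=\Pi_Y\nabla q$. By Lemma~\ref{lem:GH}(i) and (iv), formula \eqref{eq:P} becomes
\[
\cP(q)=\|\bm y\|^2+\min_{\hat w\in X}\big[\hat a^0(\hat w,\hat w)-(\mathsf B(\bm y+H\hat w),\bm y+H\hat w)\big].
\]
The bracket is convex, since its quadratic part is $\hat a_K$. Put $\bm z=(I-\vartheta\mathsf Z)\bm y$. The definition of $\mathsf B$ gives $\bm z=\mathsf B(\bm y+\mathsf A\bm z)$. By \eqref{eq:cell}, $\hat w_{\bm z}$ is therefore a stationary point of the bracket. The minimum is $(\mathsf A\bm z,\bm z)-(\bm z,\bm y+\mathsf A\bm z)=-(\bm z,\bm y)$, and so
\[
\cP(q)=\vartheta\,(\mathsf Z\bm y,\bm y).
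\]

The difference $\partial_iq-y_i$ is the sum of an element of $\Pp^k$ and of a polynomial independent of $x_i$. Hence $y_{i,\alpha}=\partial^\alpha\partial_i^2q$. For $q=q_\xi$, this equals $\xi^\alpha\xi_i^2$. The multinomial theorem gives
\[
\sum_{|\alpha|=k}\frac{k!}{\alpha!}\,\xi^{2\alpha}=|\xi|^{2k},\qquad
\sum_{|\alpha|=k}\frac{k!}{\alpha!}\,\frac{\alpha_i}k\,\xi^{2\alpha}=\xi_i^2|\xi|^{2k-2}.
\]
Consequently,
\[
(\mathsf Z\bm y,\bm y)=\sum_i\big(\xi_i^4|\xi|^{2k}-\xi_i^2|\xi|^2\cdot\xi_i^2|\xi|^{2k-2}\big)=0 .
\]
Thus $\cP(q_\xi)=0$ for all $\xi$, and Lemma~\ref{lem:bloch} concludes the proof.
\end{proof}

The matrix $\mathsf B$ has size $d\binom{k+d-1}{d-1}$ and can be chosen depending only on $d$ and $k$. The two conditions on $\vartheta$ are matrix inequalities that can be checked once on the reference cube. Since the new stabilization is admissible, all the results of Section~\ref{sec:ea} apply to it.

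\section{Concluding remarks}\label{sec:concl}

We have shown that the HHO eigenvalue error is controlled, uniformly over the discrete spectrum and on every shape-regular mesh, by a spectrally localized best-approximation error. On uniform Cartesian meshes, we have characterized the cases in which the usual stabilization gives the order $h^{2k+4}$, and we have constructed a stabilization that gives this order for all $d$ and $k$. By Remark~\ref{rem:sharp}, the gain cannot hold on all meshes.

Our constants depend on $k$, and we have not studied this dependence. We have not tested the new stabilization numerically, nor optimized $\vartheta$. Whether a similar construction exists on other periodic meshes, such as uniform triangulations, remains open.

\end{document}
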